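\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cnoidal waves and high frequency radiation]{Cnoidal waves and high
frequency radiation in KdV: a short proof of weak interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic Korteweg--de Vries (KdV) equation is studied with initial data
equal to a cnoidal wave plus a perturbation that is bounded in $L^2$ and small
in a negative Sobolev norm. A short proof is given of the theorem of
Erdo\u{g}an, Tzirakis and Zharnitsky that the perturbation follows the Airy
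flow. The proof is an energy estimate in physical space, and it needs no
analysis of resonances. It is also shown that the mean of the perturbation, if
nonzero, must be included in the drift of the Airy flow.
\end{abstract}

\maketitle

\section{Introduction}
On the circle $\T=\mathbb R/2\pi\mathbb Z$, the KdV equation
\[
q_t+q_{xxx}+qq_x=0
\]
has smooth traveling wave solutions $\phi(x-ct)$, known as cnoidal waves. The
study of their stability under small periodic perturbations goes back to
Benjamin \cite{Ben} and McKean \cite{McK}. For localized perturbations on the
line see the recent work \cite{BdR}.

Erdo\u{g}an, Tzirakis and Zharnitsky considered a different regime, in which
the perturbation has $L^2$ norm of order one but oscillates rapidly. They
showed in \cite{ETZ1,ETZ2} that such data evolve almost linearly, and in
\cite{ETZ} that this persists on top of a cnoidal wave. The purpose of this
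paper is to give a short proof of the latter result.

\begin{theorem}\label{thm:main}
Let $0<s<1/2$ and $M>0$, and let $\phi(x-ct)$ be a cnoidal wave on $\T$.
Suppose that $g$ is real valued, with
\[
\|g\|_2\le M,\qquad \|g\|_{H^{-s}}=\eps,
\]
and that $q$ solves KdV with $q(\cdot,0)=\phi+g$. Then for all $t\ge0$
\[
\|q(\cdot,t)-\phi(\cdot-ct)-e^{tL}g\|_2\le Ce^{Ct}\eps,
\qquad L=-\partial_x^3-\la\phi+g\ra\partial_x,
\]
where $\la\cdot\ra$ is the mean over $\T$ and $C=C(s,\phi,M)$.
\end{theorem}

No smallness of $\eps$ is required.

\begin{rmk}\label{rmk:mean}
Theorem 1.1 of \cite{ETZ} is stated with
$L'=-\partial_x^3-\la\phi\ra\partial_x$ in place of $L$. Its proof is written
out for $\la g\ra=0$, and then the two operators coincide. For general $g$ the
statement with $L'$ is false, so the change is necessary. Indeed,
\[
\|e^{tL}g-e^{tL'}g\|_2=\|g(\cdot-\la g\ra t)-g\|_2 .
\]
For $g=N^{-s}+\cos Nx$ and $t=\pi N^{s-1}$ the right side equals $2\sqrt\pi$,
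while $\eps\to0$ and $t\to0$ as $N\to\infty$. By Theorem~\ref{thm:main}, the
error made with $L'$ then tends to $2\sqrt\pi$.
\end{rmk}

\begin{rmk}\label{rmk:ext}
The proof also covers $s<3/4$, and the cnoidal wave can be replaced by any
$H^2$ solution; \cite[Remark 1.2]{ETZ} allows $H^4$ solutions. See
Remarks~\ref{rmk:rho} and~\ref{rmk:s}.
\end{rmk}

We use the conservation of $\la q\ra$ and $\|q\|_2$, but not complete
integrability. As in \cite{ETZ}, the solution is the one given by Bourgain's
well-posedness theorem \cite{Bou}: for each integer $m\ge0$, real data in
$H^m(\T)$ have global solutions, and the solution map is continuous from $H^m$
to $C([0,T];H^m)$ for every $T$. In particular, smooth data have smooth
solutions. This is the only result on KdV that we quote, and it serves only to
reduce the theorem to smooth data.

\subsection{The method and earlier work}
The proof in \cite{ETZ} applies the differentiation by parts of Babin, Ilyin
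and Titi \cite{BIT} twice to the nonlinear equation, and once more to an
auxiliary linear equation. It separates resonant from nonresonant frequencies
and estimates Fourier sums with up to five factors. It also propagates the
$H^{-s}$ norm, using the Fredholm alternative and a bootstrap.

The closest later results are smoothing estimates. Erdo\u{g}an and Tzirakis
\cite{ET}, who allow a smooth potential, and Oh \cite{Oh} combine one normal
form step with trilinear estimates in Bourgain spaces. Kappeler, Schaad and
Topalov \cite{KST} use asymptotics of the Birkhoff coordinates.

We follow \cite{ET,Oh} in stopping after one nonlinear normal form step and
then using space-time integrability. However, we work with KdV linearized at
the cnoidal wave rather than with the Airy equation. Let $u$ be the
perturbation and $U$ its mean-zero antiderivative. The product rule shows that
$u+U^2/6$ solves the linearized equation up to an error containing the factor
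$U$. The Airy evolution of $g$, with an explicit correction of size $\eps$,
solves the same equation up to $O(\eps)$. We estimate the difference of these
two functions in $L^2$. Since $U^2\ge0$, this difference in turn controls
$\|U\|_\infty$, and Gronwall's inequality finishes the proof.

Several ingredients are known. The substitution $u\mapsto u+U^2/6$ is the first
differentiation by parts of \cite{BIT} written in physical space. It is the
Miura map \cite{Miu} applied to $U$, a link that already appears in \cite{BIT};
a similar map is used on the line in \cite{CCR}. The fact that integrating the
Miura map isolates its nonnegative quadratic term is standard, see e.g.\
\cite{KPST}. Our correction to the Airy evolution is a WKB expansion in powers
of $\partial_x^{-1}$ (compare \cite{KM}), and its first term corresponds to the
operator $K$ of \cite{ETZ}. The space-time $L^4$ bound for KdV is due to
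Bourgain \cite{Bou}; we reprove it from the same substitution and Zygmund's
counting argument \cite{Zyg}. What is new, to our knowledge, is the use of
Proposition~\ref{prop:id} and Lemma~\ref{lem:sign} to reduce the theorem to a
single energy estimate.

\subsection{Notation}
Functions of $x$ and $t$ are real valued, and $\|\cdot\|_p$ is the norm of
$L^p(\T,dx)$. For $f=\sum_kf_ke^{ikx}$ we put
$\|f\|_{H^{-s}}^2=\sum_k(1+k^2)^{-s}|f_k|^2$. The constants implied by
$\lesssim$ may depend on $s$, $M$ and the number $K$ introduced below, but not
on $t$ or $\eps$. If $\la f\ra=0$, then $\partial_x^{-1}f$ is the mean-zero
antiderivative of $f$. It vanishes at some point, so
\begin{equation}\label{eq:anti}
\|\partial_x^{-1}f\|_\infty\le\|f\|_1 .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}
Put $\rho(x,t)=\phi(x-ct)$. We will only use that $\rho$ is a smooth solution
of KdV with $|\rho_x|\le K$ for some constant $K$.

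We may assume that $g$ is smooth and nonzero. Indeed, the Fourier partial sums
of $g$ have the same mean and no larger norms, and the estimate passes to the
limit by well-posedness.

We may also assume that $q$ and $\rho$ have mean zero. If $f$ solves KdV, then
so does the mean-zero function $f(x+\la f\ra t,t)-\la f\ra$. Transforming $q$
and $\rho$ in this way preserves $K$ and replaces $g$ by $g-\la g\ra$. After
translation by $\la q\ra t$, the estimate for the transformed pair reads
\[
\|q(\cdot,t)-\rho(\cdot-\la g\ra t,t)-e^{tL}g\|_2\le Ce^{Ct}\eps .
\]
Since $|\la g\ra|\le\eps$, removing the shift changes $\rho$ by at most
$Kt\eps$ pointwise, and the theorem follows.

With these reductions $L=-\partial_x^3$, and we have to estimate $u-z$, where
\[
u=q-\rho,\qquad z=e^{-t\partial_x^3}g .
\]
We will use the antiderivatives
\[
U=\partial_x^{-1}u,\qquad R=\partial_x^{-1}\rho,\qquad
Z=\partial_x^{-1}z,\qquad Y=\partial_x^{-1}Z .
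\]
By \eqref{eq:anti} and the conservation of $\|q\|_2$,
\begin{equation}\label{eq:bdd}
\|\rho\|_\infty+\|R\|_\infty+\|q\|_2+\|U\|_\infty\lesssim1 .
\end{equation}
Since $|z_k|=|g_k|$ and $s<1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:small}
\|Z\|_\infty+\|Y\|_\infty\le2\sum_{k\ne0}\frac{|g_k|}{|k|}\lesssim\eps .
\end{equation}

Let $\A$ be the linearization of KdV at $\rho$,
\[
\A f=f_t+f_{xxx}+(\rho f)_x .
\]
The first proposition provides two approximate solutions of $\A f=0$. It is
derived from the product rule in Section~\ref{sec:id}.

\begin{prop}\label{prop:id}
Let $h=-\frac13RZ+\frac1{18}R^2Y$. Then
\begin{align}
\A\big(u+\tfrac16U^2\big)
&=\tfrac16U\big(\la q^2-\rho^2\ra-u^2+\rho_xU\big),\label{eq:id1}\\
|\A(z+h)|&\lesssim|Z|+|Y| .\label{eq:id2}
\end{align}
\end{prop}

The second, proved in Section~\ref{sec:L4}, handles the term $Uu^2$ in
\eqref{eq:id1}.

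\begin{prop}\label{prop:L4}
For $t\ge0$ we have $\int_0^t\|q(t')\|_4^4\,dt'\lesssim1+t$.
\end{prop}

We compare the two approximate solutions by setting
\[
r=\big(u+\tfrac16U^2\big)-(z+h),\qquad E=\big(\eps^2+\|r\|_2^2\big)^{1/2}.
\]
Note that $\|h\|_2\lesssim\|Z\|_2+\|Y\|_2\lesssim\eps$.

\begin{lemma}\label{lem:sign}
At every time, $\|U-Z\|_\infty\lesssim E$.
\end{lemma}

\begin{proof}
Integrate the identity $(u-z)+\frac16U^2=r+h$ over $\T$. Since $u-z$ has mean
zero and $U^2\ge0$, we get $\frac16\|U^2\|_1\le\|r+h\|_1$. The same identity
and \eqref{eq:anti} now give
\[
\|U-Z\|_\infty\le\|u-z\|_1\le2\|r+h\|_1\lesssim E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sign} and \eqref{eq:small}, $\|U\|_\infty\lesssim E$. Hence
Proposition~\ref{prop:id} and \eqref{eq:bdd} yield
\[
\|\A r\|_2\lesssim\big(1+\|q\|_4^2\big)\|U\|_\infty+\eps
\lesssim\big(1+\|q\|_4^2\big)E .
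\]
Integrating by parts, we obtain
\[
EE'=\int_\T rr_t\,dx=\int_\T r\,\A r\,dx-\frac12\int_\T\rho_xr^2\,dx
\lesssim\big(1+\|q\|_4^2\big)E^2 .
\]
At $t=0$ we have $u=z$ and $r=\frac16UZ-h$, so $E(0)\lesssim\eps$. Gronwall's
inequality and Proposition~\ref{prop:L4} give $E(t)\lesssim e^{Ct}\eps$.
Finally,
\[
\|u-z\|_2\le\|r\|_2+\|h\|_2+\tfrac16\|U\|_\infty\|U\|_2
\lesssim E\lesssim e^{Ct}\eps,
\]
where we used $\|U\|_\infty\lesssim1$ and $\|U\|_2\lesssim E$.
\end{proof}

The following two remarks justify Remark~\ref{rmk:ext}. They are not needed for
the theorem.

\begin{rmk}\label{rmk:rho}
On an interval $[0,T]$, the constant $C$ depends on $\rho$ only through
$K=\sup_{[0,T]}\|\rho_x\|_\infty$. An $H^2$ solution is a limit in
$C([0,T];H^2)$ of smooth solutions with the same mean, and $K$ stays bounded
along this sequence. The estimate therefore holds on $[0,T]$ with any $H^2$
solution in place of $\phi(x-ct)$.
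\end{rmk}

\begin{rmk}\label{rmk:s}
The condition $s<1/2$ was used only in \eqref{eq:small}. For $s<3/4$ we still
have $\|Z\|_2+\|Y\|_2\lesssim\eps$, which suffices everywhere except in the
bound $\|U\|_\infty\lesssim E$. The differential inequality becomes
\[
E'\lesssim\big(1+\|q\|_4^2\big)\big(E+\|Z\|_\infty\big).
\]
Sobolev embedding gives $\|Z\|_\infty\lesssim\||\partial_x|^{1-s}Z\|_4$, so
$\int_0^t\|Z\|_\infty^4\,dt'\lesssim(1+t)\eps^4$ by \eqref{eq:zyg} below. By
H\"older's inequality and Proposition~\ref{prop:L4}, the integral of the new
term over $[0,t]$ is $\lesssim(1+t)\eps$. Thus $E(t)\lesssim e^{Ct}\eps$ as
before.
\end{rmk}

\section{Differentiation by Parts in Physical Space}\label{sec:id}
The Airy operator $D=\partial_t+\partial_x^3$ obeys the product rule
\begin{equation}\label{eq:leib}
D(fw)=w\,Df+f\,Dw+3(f_xw_x)_x .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
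Subtracting the equations for $q$ and $\rho$ gives
$Du=-\frac12(q^2-\rho^2)_x$, where $q^2-\rho^2=u^2+2\rho u$. Therefore
\[
\A u=-uu_x,\qquad 2DU=\la q^2-\rho^2\ra-u^2-2\rho u .
\]
By \eqref{eq:leib},
\begin{align*}
\A(U^2)&=2U\,DU+6uu_x+\rho_xU^2+2\rho uU\\
&=6uu_x+U\big(\la q^2-\rho^2\ra-u^2+\rho_xU\big),
\end{align*}
and \eqref{eq:id1} follows.

If $Dw=0$, then \eqref{eq:leib} gives
$\A(fw)=3(f_xw_x)_x+\rho fw_x+w\,\A f$. We apply this with $w=z,Z,Y$:
\begin{align*}
\A z&=(\rho z)_x,\\
\A(RZ)&=3(\rho z)_x+\rho Rz+Z\,\A R,\\
\A(R^2Y)&=6\rho Rz+\big(6(\rho R)_x+\rho R^2\big)Z+Y\A(R^2).
\end{align*}
In the combination with coefficients $1,-\frac13,\frac1{18}$, the terms
containing $z$ cancel. It remains to check that the coefficients of $Z$ and $Y$
are bounded. This holds because $\rho_x$, $\rho$ and $R$ are bounded, and
\[
DR=\tfrac12\big(\la\rho^2\ra-\rho^2\big),\qquad
D(R^2)=2R\,DR+6\rho\rho_x.\qedhere
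\]
\end{proof}

\section{Proof of Proposition~\ref{prop:L4}}\label{sec:L4}
We first recall Zygmund's argument \cite{Zyg} for the linear estimate
\begin{equation}\label{eq:zyg}
\|e^{-t\partial_x^3}f\|_{L^4(\T\times I)}\lesssim\|f\|_2,
\end{equation}
where $I$ is any interval of length at most $2\pi$. The function
$w=e^{-t\partial_x^3}f=\sum_kf_ke^{i(kx+k^3t)}$ is $2\pi$-periodic in both
variables. The Fourier coefficient of $w^2$ at $(n,m)$ is the sum of $f_kf_l$
over the pairs with $k+l=n$ and $k^3+l^3=m$. If $n\ne0$, then $kl=(n^3-m)/(3n)$
is determined, so there are at most two such pairs. If $n=0$, then only $m=0$
occurs, and the coefficient is $\sum_k|f_k|^2$. Parseval's identity gives
$\|w^2\|_{L^2(\T^2)}^2\lesssim(\sum_k|f_k|^2)^2$, which is \eqref{eq:zyg}.

Now let $Q=\partial_x^{-1}q$ and $p=q+\frac16Q^2$, so that
$\|Q\|_\infty+\|p\|_2\lesssim1$. Identity \eqref{eq:id1}, with the zero
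solution in place of $\rho$, gives
\[
Dp=\tfrac16Q\big(\la q^2\ra-q^2\big),\qquad\text{hence}\qquad
\|Dp\|_2\lesssim\|q\|_4^2 .
\]
Fix $t_0\ge0$. For $0\le\tau\le1$ put $I=[t_0,t_0+\tau]$ and
$X(\tau)=\|q\|_{L^4(\T\times I)}$. By Duhamel's formula, Minkowski's inequality
and \eqref{eq:zyg},
\[
\|p\|_{L^4(\T\times I)}\lesssim\|p(t_0)\|_2+\int_I\|Dp\|_2\,dt
\lesssim1+\tau^{1/2}X(\tau)^2 .
\]
Since $|p-q|\lesssim1$, there is a constant $C_0\ge1$, independent of $t_0$,
such that
\[
X(\tau)\le C_0\big(1+\tau^{1/2}X(\tau)^2\big).
\]
For $\tau\le\tau_0:=(3C_0)^{-4}$ this excludes the value $X(\tau)=2C_0$. As $X$
is continuous and $X(0)=0$, we conclude that $X(\tau_0)<2C_0$. Covering $[0,t]$
by at most $1+t/\tau_0$ intervals of length $\tau_0$ proves the
proposition.\qed

\end{document}
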